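\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\cone}{cone}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{\textbf{Clustered 3-Colouring of Graph Products:\\ A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \defn{clustering} of a vertex-colouring is the order of its largest monochromatic component. Campbell, Gollin, Hendrey, Lesgourgues, Mohar, Tamitegama, Tan and Wood proved that an $n$-vertex strong product of two graphs of bounded treewidth, one of which has bounded degree, is $3$-colourable with clustering $O(n^{3/7})$, and that the exponent is optimal even for the product of a graph of treewidth $3$ and a path. We give a short, self-contained proof of this theorem. The main simplification is in the lower bound, where one elementary parity lemma replaces all the topological arguments, and the asymptotic estimates become exact counts.
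\end{abstract}

\section{Introduction}

In this paper, a \defn{$c$-colouring} of a graph is any map from its vertices to a set of $c$ colours; the ends of an edge may receive the same colour. A \defn{monochromatic component} is a maximal connected subgraph whose vertices all have one colour, and the \defn{clustering} of the colouring is the largest number of vertices in such a component. The survey \cite{Wood18} gives background.

When few colours are available, the clustering must grow with the graph, and the question is how fast. Linial, Matou\v{s}ek, Sheffet and Tardos \cite{LMST08} studied this question for minor-closed classes; see \cite{DMNW25,DHM26} for recent progress with three colours. Campbell et al.\ \cite{CGHLMTTW} studied it for strong products of graphs of bounded treewidth, motivated by the fact that every planar graph is a subgraph of such a product in which one factor is a path \cite{DJMMUW20}. They found the optimal exponent for two colours, where their argument is already short, and for three colours when one factor has bounded degree. The latter is the central and most difficult result of their paper, and it is the one we reprove.

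\subsection{Main results}

\begin{thm}[{\cite[Theorem 2]{CGHLMTTW}}]\label{thm:main}
Fix positive integers $t$ and $\Delta$.
\begin{enumerate}
\item[(a)] If $H_1$ and $H_2$ have treewidth at most $t$ and $H_2$ has maximum degree at most $\Delta$, then $H_1\boxtimes H_2$ has a $3$-colouring with clustering $O(|V(H_1\boxtimes H_2)|^{3/7})$.
\item[(b)] For infinitely many pairs consisting of a graph $H$ of treewidth $3$ and a path $P$, every $3$-colouring of $H\boxtimes P$ has clustering $\Omega(|V(H\boxtimes P)|^{3/7})$.
\end{enumerate}
\end{thm}

The upper bound is no harder for an arbitrary number of colours, so we prove it in the following form, of which (a) is the case $c=3$.

\begin{thm}[{\cite[Theorem 4]{CGHLMTTW}}]\label{thm:general}
Fix an integer $c\geq2$. Under the hypotheses of Theorem~\ref{thm:main}(a), $H_1\boxtimes H_2$ has a $c$-colouring with clustering $O(|V(H_1\boxtimes H_2)|^{c/(c^2-c+1)})$.
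\end{thm}

The difficulty lies in (b). The proof in \cite[Section 4.2]{CGHLMTTW} studies a grid with a few red vertices. It applies the Hex Lemma in three different regions, one of them chosen by a minimality argument, and then estimates the effect of deleting the red vertices, using three error parameters.

We make two changes. First, we cut the long paths of the construction into pieces. Every piece of the grid that has a red vertex can then be discarded, and the rest of the argument involves only two colours. Second, we keep the vertices that dominate the rows as part of the graph being studied. This graph is not planar, but it satisfies a simple parity lemma (Lemma~\ref{lem:boundary}), and that lemma gives both of the connectivity statements that are needed.

Several ideas come from earlier work. Our graph is a spanning subgraph of the one in \cite{CGHLMTTW}. From that paper we also take the monochromatic spine, the choice of a branch with few red vertices, and the plan of placing the top vertices in one component and then counting along a sparse row. This kind of count goes back to the lower bound for planar graphs in \cite{LMST08}. Lemma~\ref{lem:boundary} is a version of the boundary-connectivity principle of Babson and Benjamini \cite{BB99} and Tim\'ar \cite{Timar13}, which is usually stated in terms of the cycle space.

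For the upper bound we keep the strategy of \cite{CGHLMTTW}, which is to take the better of two colourings. That proof quotes a separator lemma \cite{DW}, a theorem on tree-partitions over trees of bounded degree and order \cite{DistelWood}, and two lemmas on colouring products \cite{EW}. We derive what is needed directly from one separator lemma. The price is a worse dependence of the implicit constant on $t$ and $\Delta$, which does not affect either theorem.

\subsection{Summary}

Section~\ref{sec:tools} contains the definitions and our two tools. Section~\ref{sec:three} proves Theorem~\ref{thm:main}(b), and Section~\ref{sec:arbitrary} proves Theorem~\ref{thm:general} and hence Theorem~\ref{thm:main}(a). Every lemma is proved in full; citations are for credit only. References to \cite{CGHLMTTW} follow the numbering of its arXiv version.

\section{Definitions and tools}\label{sec:tools}

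Graphs are finite and simple. The \defn{strong product} $G\boxtimes H$ has vertex set $V(G)\times V(H)$, and two distinct vertices are adjacent when, in each coordinate, their entries are equal or adjacent. Thus a connected subgraph of $G\boxtimes H$ projects to a connected subgraph of each factor.

A \defn{tree-decomposition} of $G$ assigns a \defn{bag} $W_x\subseteq V(G)$ to each node $x$ of a tree, so that the ends of each edge share a bag, and the nodes whose bags contain any given vertex form a non-empty subtree. The \defn{treewidth} of $G$ is the least $t$ for which there is a tree-decomposition with all bags of size at most $t+1$.

Let $P_n$ be the path with vertices $1,\dots,n$ in this order. Let $\cone(mG)$ be the graph formed from $m$ disjoint copies of $G$ by adding one vertex, the \defn{apex}, adjacent to all the others. Its treewidth exceeds that of $G$ by at most $1$, since the apex can be put in every bag. The \defn{fan} $F_m$ is $\cone(1P_m)$.

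Our first tool is for the lower bound. Call an ordering of the vertices of a graph \defn{good} if the earlier neighbours of each vertex induce a subgraph that is connected or empty.

\begin{lem}\label{lem:boundary}
Let $K$ be a $2$-coloured graph with a good ordering. Let $X$ be a monochromatic component, and let $Z$ be a connected subgraph disjoint from $X$. Then the vertices of $Z$ that have a neighbour in $X$ all lie in one monochromatic component.
\end{lem}

\begin{proof}
We may assume that some vertex of $Z$ has a neighbour in $X$. Let $Y$ be the monochromatic component containing this vertex, and \defn{mark} the edges between $X$ and $Y$. Since $X$ and $Y$ have different colours and there are only two colours, a common neighbour of the ends of a marked edge lies in $X$ or in $Y$. So every triangle has zero or two marked edges.

Following the ordering, label the vertices $0$ or $1$ so that an edge is marked exactly when its ends have different labels. To see that this is possible, note that each earlier neighbour of a vertex $v$ prescribes a label for $v$. Two adjacent earlier neighbours form a triangle with $v$, so they prescribe the same label. As the ordering is good, all the prescriptions agree.

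Both $X$ and $Z$ are connected and contain no marked edge, so the label is constant on each. One edge between them is marked, so all are. Hence every vertex of $Z$ with a neighbour in $X$ lies in $Y$.
\end{proof}

Our second tool, for the upper bound, is a standard separator lemma; see \cite{RS86,DW}.

\begin{lem}\label{lem:separator}
Let $G$ have treewidth at most $t$, let $A\subseteq V(G)$, and let $p>0$ be real. Then there is a set $S$ of at most $(t+1)|A|/p$ vertices such that each component of $G-S$ has at most $p$ vertices in $A$.
\end{lem}

\begin{proof}
We use induction on $|A|$. If $|A|\leq p$, take $S=\emptyset$. Otherwise, root a tree-decomposition with bags of size at most $t+1$, and let $U_x$ be the union of the bags at $x$ and its descendants. Choose a deepest node $x$ with $|U_x\cap A|>p$. Induction applied to $G-U_x$ and $A\setminus U_x$ gives a set $S'$ of size at most $(t+1)(|A|-p)/p$. Let $S:=S'\cup W_x$. Each component of $G-S$ is a component of $G-U_x-S'$ or lies in $U_z$ for a child $z$ of $x$. In both cases it has at most $p$ vertices in $A$.
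\end{proof}

\section{Three colours}\label{sec:three}

For an integer $n\geq2$, define
\[
B_n:=\cone(n\,P_{n^3})\qquad\text{and}\qquad J_n:=\cone(n^2B_n).
\]
The graph $J_n$ has treewidth at most $3$, with equality because it contains $K_4$.

\begin{lem}\label{lem:lower}
For every $n\geq2$, every $3$-colouring of $J_n\boxtimes P_n$ has clustering at least $\half n^3$.
\end{lem}

Since $J_n\boxtimes P_n$ has $n^7+n^3+n\leq 2n^7$ vertices, Lemma~\ref{lem:lower} implies Theorem~\ref{thm:main}(b). Moreover, $J_n$ is a spanning subgraph of the graph $\cone(n^2F_{n^4})$ used in \cite{CGHLMTTW}. So the lemma also recovers the precise bound stated there, namely $\delta n^3$ for each $\delta<\half$ and all large $n$.

\medskip\noindent\textbf{Proof overview:}
If the clustering is small, then one colour is rare, and we find more than $n/2$ disjoint grids that avoid this colour and are attached to a common vertex. The next lemma shows that each of these grids contributes $n^2$ vertices to the monochromatic component of that vertex.

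\medskip
Let $y$ be the apex of $F_{n^3}$. The graph $F_{n^3}\boxtimes P_n$ consists of the \defn{grid} $P_{n^3}\boxtimes P_n$ and the \defn{top vertices} $(y,1),\dots,(y,n)$. The grid has $n$ \defn{rows} $V(P_{n^3})\times\{i\}$ and $n^3$ \defn{columns} $\{a\}\times V(P_n)$, each inducing a path. The top vertex $(y,i)$ is adjacent to all of row $i$, and so has a neighbour in every column.

\begin{lem}\label{lem:fan}
Let $K$ be obtained from $F_{n^3}\boxtimes P_n$ by deleting fewer than $n/2$ top vertices. In every $2$-colouring of $K$ with clustering less than $\half n^3$, the monochromatic component of each top vertex contains at least $n^2$ vertices of the grid.
\end{lem}

\begin{proof}
List the grid row by row, from left to right, and then list the top vertices of $K$. This ordering is good. Indeed, a vertex of row $1$ has at most one earlier neighbour. For a grid vertex $(a,i)$ with $i>1$, the earlier neighbour $(a,i-1)$ is adjacent to all the other earlier neighbours. For a top vertex $(y,i)$, the earlier neighbours include row $i$, and each of the others has a neighbour in that row. So Lemma~\ref{lem:boundary} applies, and gives the following for each monochromatic component $X$:
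\begin{equation}\label{eq:boundary}
\text{no connected subgraph of $K-X$ contains $\half n^3$ or more neighbours of $X$.}
\end{equation}

Let $X$ be the monochromatic component of a top vertex, and call a column \defn{free} if it avoids $X$. More than $\half n^3$ columns are free, and each contains a neighbour of $X$. A top vertex outside $X$, together with the free columns, would induce a connected subgraph violating \eqref{eq:boundary}. So $X$ contains all the top vertices of $K$, of which there are at least $\frac{n+1}2$. Hence each free column contains at least $\frac{n+1}2$ neighbours of $X$.

Suppose that $X$ has fewer than $n^2$ vertices in the grid. Then more than $n^3-n^2$ columns are free, and some row has at most $n-1$ vertices in $X$. Deleting these vertices splits the row into at most $n$ paths, one of which meets at least $n^2-n+1$ free columns. This path and these columns form a connected subgraph of $K-X$ containing at least
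\[
(n^2-n+1)\cdot\frac{n+1}2=\frac{n^3+1}2
\]
neighbours of $X$, which again violates \eqref{eq:boundary}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Suppose that $G:=J_n\boxtimes P_n$ is coloured red, blue and green with clustering less than $\half n^3$. Let $x$ be the apex of $J_n$, and call the path $(x,1),\dots,(x,n)$ the \defn{spine}.

If the spine is not monochromatic, then we may assume that $(x,i)$ is red and $(x,i+1)$ is blue. Each of these two vertices is equal or adjacent to every vertex of $V(J_n)\times\{i\}$, so this set has fewer than $n^3$ vertices that are red or blue. But it contains $n^3$ disjoint copies of $P_{n^3}$. One of them is entirely green, a contradiction.

So we may assume that the spine is red. Every other vertex has a neighbour on the spine, so the red vertices form one component, and there are fewer than $\half n^3$ of them. Thus one of the $n^2$ disjoint copies of $B_n\boxtimes P_n$ has fewer than $n/2$ red vertices. This copy consists of $n$ disjoint grids $P_{n^3}\boxtimes P_n$ sharing the same $n$ top vertices. More than $n/2$ of the grids have no red vertex, and fewer than $n/2$ of the top vertices are red.

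Fix a top vertex $z$ that is not red. Apply Lemma~\ref{lem:fan} to each grid with no red vertex, together with the non-red top vertices. The monochromatic component of $G$ containing $z$ has at least $n^2$ vertices in each of these grids. So it has more than $\half n^3$ vertices, a contradiction.
\end{proof}

\section{Arbitrary number of colours}\label{sec:arbitrary}

Here we prove the following explicit form of Theorem~\ref{thm:general}.

\begin{thm}\label{thm:precise}
Let $t,\Delta\geq1$ and $c\geq2$ be integers, and let $\beta:=16(t+1)\Delta^3$. If $H_1$ and $H_2$ have treewidth at most $t$ and $H_2$ has maximum degree at most $\Delta$, then $H_1\boxtimes H_2$ has a $c$-colouring with clustering at most
\[
(t+1)\,\beta^{c-1}\,|V(H_1\boxtimes H_2)|^{c/(c^2-c+1)}.
\]
\end{thm}

We need one lemma for each factor. The first is due to Linial et al.\ \cite{LMST08}.

\begin{lem}\label{lem:colour}
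For every integer $c\geq1$, every $h$-vertex graph $H$ of treewidth at most $t$ has a $c$-colouring with clustering at most $(t+1)h^{1/c}$.
\end{lem}

\begin{proof}
This is trivial for $c=1$. For $c\geq2$, Lemma~\ref{lem:separator} with $A=V(H)$ and $p=(t+1)h^{1/c}$ gives a set $S$ of size at most $h^{(c-1)/c}$. Give $H-S$ one colour, and colour $H[S]$ with the other $c-1$ colours by induction.
\end{proof}

A \defn{layering} of a graph $H$ is a map $d\colon V(H)\to\{0,1,2,\dots\}$ whose values on adjacent vertices differ by at most $1$. Its \defn{layers} are the sets $d^{-1}(i)$. The next lemma is a weak form of the tree-partition theorem in the paper of Ding and Oporowski \cite{DO95}, and is proved by the same kind of recursion.

\begin{lem}\label{lem:layering}
Every graph $H$ of treewidth at most $t$ and maximum degree at most $\Delta$ has a layering such that, for each $r\geq1$, every connected subgraph meeting at most $r$ layers has at most $\beta^r$ vertices.
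\end{lem}

\begin{proof}
Let $s:=4(t+1)\Delta^2$, so that $\beta=4s\Delta$. We show by induction on $|V(H)|$ that for every set $A$ of at most $s$ vertices, there is a layering $d$ with $d=0$ on $A$ in which every connected subgraph has at most $2s$ vertices in the lowest layer that it meets.

We may assume that $A\neq\emptyset$. At most $\Delta s$ vertices have a neighbour in $A$. Apply Lemma~\ref{lem:separator} to these vertices with $p=s/2$, obtaining a set $S$ with $|S|\leq2(t+1)\Delta=s/(2\Delta)$. Set $d:=0$ on $L:=A\cup S$, and note that $|L|\leq 2s$. Each component $C$ of $H-L$ has at most $s/2$ vertices with a neighbour in $A$, and at most $\Delta|S|\leq s/2$ with a neighbour in $S$. Apply induction to $C$ and the set of these vertices, and define $d$ on $C$ by adding $1$ to the resulting layering. Then $d$ is a layering of $H$. It has the required property, since a connected subgraph either meets $L$ or lies in a single component $C$.

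The bound $\beta^r$ follows by induction on $r$, the case $r=1$ being immediate. If a connected subgraph meets at most $r\geq2$ layers, then deleting its vertices in the lowest of them leaves at most $2s\Delta$ components, each meeting at most $r-1$ layers. So it has at most $2s+2s\Delta\,\beta^{r-1}\leq\beta^r$ vertices.
\end{proof}

The second colouring in the proof below is that of Esperet and Wood \cite{EW} for products with a tree, with layers in place of depths.

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Let $h:=|V(H_1)|$ and $\ell:=|V(H_2)|$. We describe two $c$-colourings.

For the first, $c$-colour $H_1$ by Lemma~\ref{lem:colour}, and give $(u,v)$ the colour of $u$. The clustering is at most $(t+1)h^{1/c}\ell$.

For the second, let $\alpha\colon V(H_1)\to\{0,\dots,c-2\}$ be a $(c-1)$-colouring from Lemma~\ref{lem:colour}, and let $d$ be a layering of $H_2$ from Lemma~\ref{lem:layering}. Let $j(u,v)$ be the unique integer satisfying
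\[
d(v)\leq j(u,v)\leq d(v)+c-2\qquad\text{and}\qquad j(u,v)\equiv\alpha(u)\pmod{c-1}.
\]
Colour $(u,v)$ by $j(u,v)\bmod c$. The values of $j$ on adjacent vertices differ by at most $c-1$, so $j$ is constant on each monochromatic component $M$. Hence the projection of $M$ to $H_1$ is monochromatic under $\alpha$, and its projection to $H_2$ meets at most $c-1$ layers. Both projections are connected, so $M$ has at most $(t+1)h^{1/(c-1)}\beta^{c-1}$ vertices.

Finally, $c+(c-1)^2=c^2-c+1$, and therefore
\[
\min\bigl\{h^{1/c}\ell,\;h^{1/(c-1)}\bigr\}^{c^2-c+1}
\leq\bigl(h^{1/c}\ell\bigr)^{c}\bigl(h^{1/(c-1)}\bigr)^{(c-1)^2}
=(h\ell)^c.
\]
So one of the two colourings has the stated clustering.
\end{proof}

\end{document}
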